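\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,fullpage}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Hoch}{\overline{\mathrm{Hoch}}}
\newcommand{\Cog}{\mathrm{Cog}}
\newcommand{\dgCat}{\mathrm{dgCat}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Dco}{D^{\mathrm{co}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
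\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\title{Koszul--Morita duality is an equivalence of homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chuang, Lazarev and Mannan attach to a dg algebra $A$ with a nonzero
finite-dimensional module a dg coalgebra whose coderived category is $D(A)$.
We prove that, over any field, their construction extends to an equivalence
of $\infty$-categories. On one side are dg categories with a functor to
$\Perf k$, up to Morita equivalence. On the other are all dg coalgebras, up
to coderived equivalence. We construct the corresponding model structure on
dg coalgebras and show that it is monoidal exactly when the field is perfect.
In that case strict dg bialgebras model all homotopy coherent monoidal dg
categories with a monoidal functor to $\Perf k$.
\end{abstract}
\maketitle

\section{Introduction}

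Let $k$ be a field. Let $\Cog$ be the category of all counital
$\mathbb Z$-graded dg coalgebras over $k$; it is opposite to the category of
pseudo-compact dg algebras. Write $\Dco(C)$ for the coderived category of
right dg $C$-comodules. Call a map $f\colon C\to D$ a \emph{coderived
equivalence} if corestriction $f_*\colon\Dco(C)\to\Dco(D)$ is an equivalence,
and let $W$ be the class of these maps.

\subsection*{Previous results}
The main theorem of Chuang, Lazarev and Mannan \cite[Theorem 2.1]{CLM}, which
builds on work of Keller--Lef\`evre and Positselski \cite{Po}, concerns a dg
algebra $A$ with a nonzero finite-dimensional dg module $M$. It says that
$N\mapsto\Hoch(A,\Hom(N,M))$ is a Quillen anti-equivalence from $A$-modules
to pseudo-compact modules over the reduced Hochschild complex
$\Hoch(A,\End M)$. The authors observe that a quasi-isomorphic pseudo-compact
algebra may not have this property, and point to the lack of an appropriate
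model structure on all dg coalgebras. The strongest related results we know
are the following.

\begin{itemize}
\item Holstein and Lazarev \cite{HL1,HL2} prove a Quillen equivalence between
dg categories and \emph{pointed curved} coalgebras, with module, monoidal and
Morita versions.
\item Guan and Lazarev \cite{GL} extend module--comodule duality to the
nonconilpotent bar construction. Over a perfect field, Booth and Lazarev
\cite{BL} construct a model structure on all curved coalgebras, and one on
$\Cog$, whose weak equivalences are the \emph{Maurer--Cartan equivalences}.
The former is Quillen equivalent to curved algebras up to Maurer--Cartan
equivalence. These weak equivalences differ from $W$ (Remark~\ref{rem:MC}).
Model structures for Morita equivalences of the second kind are raised as a
problem in the introduction of \cite{BL}.
\item Pridham \cite{Pr} attaches a Hochschild coalgebra to a dg functor
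$\omega$ from a dg category $\cA$ to finite-dimensional complexes, and
identifies its derived category of the first kind with $D(\cA)/\ker\omega$.
He obtains a dg bialgebra when $\cA$ and $\omega$ are monoidal up to
isomorphism. When $\omega$ is monoidal only up to quasi-isomorphism, he
obtains a homotopy monoid in dg coalgebras.
\end{itemize}

\subsection*{New results}
Let $\Cat$ be the $\infty$-category obtained from the category $\dgCat$ of
small dg categories by inverting Morita equivalences. Let $\cV$ be the dg
category of \emph{nonzero} finite-dimensional complexes. It contains
contractible objects and is a model of $\Perf k$. For a dg functor
$\omega\colon\cA\to\cV$, let
\[
\Psi(\cA,\omega)=B(\omega^*,\cA,\omega)
\]
be the normalised two-sided bar construction, which is a dg coalgebra. If
$\cA=A$ is a dg algebra and $\omega=M^*$, its dual is $\Hoch(A,\End M)$, up to
the left/right convention. In the other direction, let $\Phi(C)$ be the dg
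category of nonzero finite-dimensional $C$-comodules with their coderived
morphism complexes, equipped with its forgetful functor to $\cV$. Precise
definitions are in Sections \ref{s:Phi} and \ref{s:Psi}.

\begin{thm}\label{A}
Let $k$ be any field.
\begin{enumerate}
\item For every $\omega\colon\cA\to\cV$, the functor
$N\mapsto B(N,\cA,\omega)$ is a left Quillen equivalence from right
$\cA$-modules to $\Psi(\cA,\omega)$-comodules.
\item The functors $\Psi$ and $\Phi$ induce mutually inverse equivalences of
$\infty$-categories
\[
\Cat_{/\Perf k}\;\simeq\;\Cog[W^{-1}].
\]
In particular, every dg coalgebra $C$ is linked to $\Psi\Phi(C)$ by a natural
zigzag of coderived equivalences.
\end{enumerate}
\end{thm}

Part (1) is the many-object form of the theorem of \cite{CLM}. In view of
\cite{HL1} we do not claim it as new, but we need a direct proof that is
natural in $(\cA,\omega)$. The improvement is part (2). It says that the
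Koszul--Morita construction produces \emph{every} pseudo-compact dg algebra up
to weak equivalence, that the pair $(\cA,\omega)$ can be recovered from it,
and that all mapping spaces correspond. The next two theorems are also new.

\begin{thm}\label{B}
Over any field, $\Cog$ has a left proper combinatorial model structure whose
cofibrations are the injections and whose weak equivalences are the coderived
equivalences. It is a monoidal model category under $\otimes_k$ if and only
if $k$ is perfect.
\end{thm}

\begin{thm}\label{C}
Let $k$ be perfect. Then the equivalence of Theorem~\ref{A}(2) is monoidal.
It induces an equivalence
\[
\{\text{dg bialgebras}\}[W^{-1}]\;\simeq\;\Alg(\Cat)_{/\Perf k},
\]
which sends $H$ to $\Phi(H)$ with the tensor product of comodules and the
forgetful functor.
\end{thm}

Here $\Alg$ denotes associative algebra objects in the $\infty$-categorical
sense. So Theorem~\ref{C} is a Tannaka duality that turns homotopy coherent
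monoidal data into a strict dg bialgebra. It assumes no rigidity, no
$t$-structure and no conservativity of the fibre functor.

The main step is Proposition~\ref{glue}: $\Phi$ sends pushouts along
injections to homotopy pushouts. Its proof adapts Milnor patching
\cite[\S2]{Mi} to injective dg comodules. Section~\ref{s:cor} gives some
consequences. For example, \emph{acyclic} dg coalgebras model the whole
Morita theory of dg categories.

\section{Conventions and quoted results}

Colimits in $\Cog$ are computed in complexes. Every dg coalgebra is the
filtered union of its finite-dimensional dg subcoalgebras, and these are
finitely presentable. Thus $\Cog$ is locally finitely presentable and closed
monoidal. Its unit $k$ is terminal.

We write $\Comod(C)$ for the dg category of right dg comodules, and $\Hom_C$
for its complexes of graded comodule maps. Its full subcategory $\Inj(C)$
consists of the \emph{graded injective} comodules. These are the ones whose
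underlying graded comodule is a summand of a cofree comodule $V\otimes C$.

An object of $\cV$ is a space $k^n$, $n\ge1$, with a degree assigned to each
standard basis vector and with a differential. Then $\cV$ is small, and
lexicographic ordering of bases makes it strictly monoidal. We use the
following known results.

\begin{enumerate}
\item[(Q1)] \cite[\S\S4.2, 4.4, 8.2]{Po}. The coacyclic comodules form the
smallest triangulated subcategory of $H^0\Comod(C)$ that contains the
totalisations of short exact sequences and is closed under sums. The quotient
is $\Dco(C)$. The complex $\Hom_C(N,J)$ is acyclic for $N$ coacyclic and
$J\in\Inj(C)$, and $H^0\Inj(C)\simeq\Dco(C)$. Injections and maps with
coacyclic cone are the cofibrations and weak equivalences of a model
structure on comodules.

\item[(Q2)] \cite[\S\S4.6, 5.5]{Po}. Finite-dimensional comodules are compact
and generate $\Dco(C)$. The Verdier quotient of their homotopy category by
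its coacyclic objects embeds fully faithfully in $\Dco(C)$.

\item[(Q3)] \cite{Ke}. An exact sum-preserving functor between compactly
generated triangulated categories is an equivalence if it takes a set of
compact generators to a set of compact generators and is bijective on graded
morphisms between them.

\item[(Q4)] \cite{Ta}. Morita equivalences are stable under filtered
colimits. They are the weak equivalences of a combinatorial model structure
on $\dgCat$ in which $\cV$ is fibrant. By \cite[Corollary 7.6.13]{Ci}, the
localisation of $\dgCat_{/\cV}$ is therefore $\Cat_{/\Perf k}$.

\item[(Q5)] \cite{To}. The tensor product makes $\Cat$ closed symmetric
monoidal. The space $\Map(\cA,\Perf k)$ is the space of left $\cA$-modules
with objectwise finite-dimensional total cohomology. The derived
$\infty$-category $D(\cA)$ is the derived functor category from
$\cA^{\mathrm{op}}$ to complexes. Hence $D(-)$, with restriction functors,
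sends pushouts in $\Cat$ to pullbacks.

\item[(Q6)] \cite{Dr,To}. Let $q\colon\cA\to\cB$ be a functor of
pretriangulated dg categories such that $H^0(q)$ is the Verdier quotient by a
subcategory $\mathcal N$. Then $q^*\colon D(\cB)\to D(\cA)$ is fully
faithful. For each $\cZ\in\Cat$, the map $\Map(\cB,\cZ)\to\Map(\cA,\cZ)$ is
the inclusion of the components consisting of functors that annihilate
$\mathcal N$. In particular $q$ is an epimorphism in $\Cat$: both maps
$\cB\to\cB\sqcup_{\cA}\cB$ are equivalences.
\end{enumerate}

Coacyclic comodules are closed under extensions. By the telescope sequence
they are also closed under countable increasing unions.

\section{The functor $\Phi$}\label{s:Phi}

Let $\Omega=T(C[-1])$ be the cobar construction of $C$ regarded as a
noncounital coalgebra. It is an augmented dg algebra with a twisting cochain
$\tau\colon C\to\Omega$. Let $\cK(C)$ be the dg category whose objects are
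all dg $C$-comodules, with
\[
\cK(C)(M,N)=\Hom_\Omega(M\otimes_\tau\Omega,\,N\otimes_\tau\Omega)
\cong\Hom_C(M,RN),\qquad RN=N\otimes_\tau\Omega\otimes_\tau C .
\]
The isomorphism is the usual adjunction of twisted tensor products. As a
graded space this complex is $\Hom_k(M,N\otimes\Omega)$, so $\cK(C)$ is
strictly functorial in $C$.

There is a faithful dg functor $\Comod(C)\to\cK(C)$, $f\mapsto f\otimes1$.
The augmentation of $\Omega$ gives a dg functor $u$ from $\cK(C)$ to
complexes. It extends the forgetful functor and is surjective on morphism
complexes.

\begin{lem}\label{K}
For $J\in\Inj(C)$, the map $\Hom_C(M,J)\to\cK(C)(M,J)$ is a
quasi-isomorphism. The functor $\Comod(C)\to\cK(C)$ induces an equivalence
$\Dco(C)\simeq H^0\cK(C)$.
\end{lem}

\begin{proof}
The comodule $RN$ is graded injective. The cone of the unit $N\to RN$ is the
direct sum totalisation of the exact cobar complex
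$0\to N\to N\otimes C\to N\otimes C\otimes C\to\cdots$. It is the union of
the totalisations of the canonical truncations, which are finite exact
complexes. So it is coacyclic. By (Q1), $J\to RJ$ is a homotopy equivalence,
which proves the first claim.

If $M$ is coacyclic then $\Hom_C(M,RM)$ is acyclic, so the functor descends
to $\Dco(C)$. It is surjective on objects. It is fully faithful by the first
claim and (Q1).
\end{proof}

Let $\Phi_0(C)\subset\Comod(C)$ and $\Phi(C)\subset\cK(C)$ be the full
subcategories on the comodules whose underlying complex is an object of
$\cV$. These define functors $\Cog\to\dgCat_{/\cV}$ and a natural
transformation
\[
q\colon\Phi_0(C)\longrightarrow\Phi(C),
\]
which is faithful and bijective on objects. By (Q2), the conclusions of (Q6)
hold for $q$, with $\mathcal N$ the coacyclic objects. (For $C=0$ both
categories are empty and the conclusions are trivial.)

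\begin{lem}\label{Phi}
\begin{enumerate}
\item The functor $\Inj(C)\to D(\Phi C)$, $J\mapsto\cK(C)(-,J)$, is an
equivalence of $\infty$-categories.
\item A map $f$ lies in $W$ if and only if $\Phi(f)$ is a Morita equivalence.
\item The functor $\Phi\colon\Cog\to\dgCat$ preserves filtered colimits.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from Lemma~\ref{K} and (Q1)--(Q3). For (3), a
coaction on a finite-dimensional complex is given by finitely many elements
of $C$ satisfying finitely many equations. Moreover
$\Hom_k(M,N\otimes T(C[-1]))$ commutes with filtered colimits in $C$ when $M$
is finite-dimensional.
\end{proof}

\section{The functor $\Psi$}\label{s:Psi}

Fix $\omega\colon\cA\to\cV$. For a right $\cA$-module $N$, the normalised bar
complex $P(N)=B(N,\cA,\omega)$ is spanned by words
\[
n[a_1|\cdots|a_r]v,\qquad n\in N(X_0),\quad a_i\in\cA(X_i,X_{i-1}),\quad
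v\in\omega X_r .
\]
A word is zero if some $a_i$ is an identity. We call $r$ its length. The
differential is the usual bar differential. Put
$\Psi=\Psi(\cA,\omega)=P(\omega^*)$. Writing
$\sum_\alpha b_\alpha\otimes b^\alpha$ for the identity element of
$\omega X_i\otimes(\omega X_i)^*$, define $\rho\colon P(N)\to P(N)\otimes\Psi$
by
\[
\rho\bigl(n[a_1|\cdots|a_r]v\bigr)=\sum_{i=0}^r\sum_\alpha
n[a_1|\cdots|a_i]b_\alpha\otimes b^\alpha[a_{i+1}|\cdots|a_r]v .
\]
As in \cite[\S1]{Pr}, this makes $\Psi$ a dg coalgebra and $P(N)$ a dg
comodule. The counit is evaluation on words of length $0$. We obtain a
functor $\Psi\colon\dgCat_{/\cV}\to\Cog$. It sends faithful functors that are
injective on objects to injections.

Each $\omega X$ is a $\Psi$-comodule via
$v\mapsto\sum b_\alpha\otimes b^\alpha[\,]v$. Put $P_X=P(\cA(-,X))$. This is
a dg functor of $X$, whose value on a morphism $a$ we denote by $P(a)$. There
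are closed maps
\[
\iota_X\colon\omega X\to P_X,\quad v\mapsto1[\,]v,\qquad\qquad
\pi_X\colon P_X\to\omega X,\quad a[\,]v\mapsto\omega(a)v,
\]
where $\pi_X$ vanishes on longer words. The map $\iota_X$ is a comodule map.
The map $\pi_X$ is only $k$-linear, but it is natural in $X$. We have
$\pi_X\iota_X=\id$.

\begin{lem}\label{bar}
\begin{enumerate}
\item $P(N)$ is graded injective.
\item The map $N(X)\to\Hom_\Psi(\omega X,P(N))$,
$n\mapsto(v\mapsto n[\,]v)$, is an isomorphism.
\item $\iota_X$ is an isomorphism in $\Dco(\Psi)$.
\item The $\omega X$ generate $\Dco(\Psi)$. Every simple dg comodule is a
shift of some $\omega X$, and $\End_\Psi(\omega X)=k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As graded comodules, $P(N)=\bigoplus_XN(X)\otimes J_X$, where $J_X$ is
spanned by the expressions $[a_1|\cdots|a_r]v$ with $X_0=X$. In particular
$\Psi=\bigoplus_X(\omega X)^*\otimes J_X$. Since $\omega X\ne0$, each $J_X$
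is a summand of a shift of $\Psi$.

(2) Words of length at most $r$ span a dg subcoalgebra $\Psi_r$, and
$\Psi_0=\bigoplus_X(\End\omega X)^*$. By ordinary Morita theory,
$(V_X)\mapsto\bigoplus_XV_X\otimes\omega X$ is a dg equivalence from families
of complexes to $\Psi_0$-comodules. The term $i=0$ of $\rho$ shows that the
largest $\Psi_0$-subcomodule of $P(N)$ is its length $0$ part
$\bigoplus_XN(X)\otimes\omega X$. Any graded comodule map from $\omega X$
lands there, and (2) follows.

(3) Let $F_p\subset P_X$ be spanned by all words of length less than $p$ and
by the words $1_X[a_1|\cdots|a_p]v$. These are dg subcomodules, they exhaust
$P_X$, and $F_0=\iota_X(\omega X)$. For $p\ge1$, the quotient $F_p/F_{p-1}$
is the direct sum of the span of the $1[a_1|\cdots|a_p]v$ and the span of the
$\bar a_1[a_2|\cdots|a_p]v$, where $\bar a_1$ is taken modulo $k\cdot1_X$. On
this quotient $\Psi$ coacts only through $v$. The differential is the
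internal one plus the isomorphism
\[
1[a_1|\cdots|a_p]v\longmapsto\pm\,\bar a_1[a_2|\cdots|a_p]v .
\]
So $F_p/F_{p-1}$ is the cone of an isomorphism of dg comodules, and is
contractible. Hence $P_X/F_0$ is coacyclic.

(4) A dg comodule $M$ is the union of its dg subcomodules
$M_r=\rho^{-1}(M\otimes\Psi_r)$. Since
$\Delta\Psi_r\subset\Psi_{r-1}\otimes\Psi+\Psi\otimes\Psi_0$, each
$M_r/M_{r-1}$ is a $\Psi_0$-comodule. So a finite-dimensional comodule is a
finite iterated extension of shifts of the $\omega X$. Now use (Q2) and the
description of $\Psi_0$-comodules above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
If $N$ is acyclic, parts (1), (2) and (4) of the lemma give $P(N)=0$ in
$\Dco(\Psi)$. So $P$ preserves weak equivalences. It also preserves colimits
and injections, so it is left Quillen for the projective model structure on
modules. By (3) and (4), the $P_X$ are compact generators. By (1)--(3), the
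map $\cA(X,Y)\to\Hom_\Psi(P_X,P_Y)$ is a quasi-isomorphism. Apply (Q3).
\end{proof}

We next make this equivalence strictly natural and compatible with the
functors to $\cV$.

\begin{prop}\label{unit}
There are Morita equivalences over $\cV$, natural in $(\cA,\omega)$,
\[
\cA\xleftarrow{\;p_1\;}\cA'\xrightarrow{\;p_2\;}\Phi\Psi(\cA,\omega).
\]
Consequently $\Psi$ sends Morita equivalences to coderived equivalences.
\end{prop}

\begin{proof}
Write $\cK=\cK(\Psi)$. The objects of $\cA'$ are those of $\cA$. A morphism
$X\to Y$ of degree $n$ is a triple
\[
(a,f,h)\in\cA(X,Y)^n\oplus\cK(\omega X,\omega Y)^n\oplus
\cK(\omega X,P_Y)^{n-1}
\]
such that $u(f)=\omega(a)$ and $\pi_Yu(h)=0$. Put
\begin{equation}\label{path}
\begin{aligned}
d(a,f,h)&=(da,\ df,\ P(a)\iota_X-\iota_Yf-dh),\\
(a',f',h')(a,f,h)&=(a'a,\ f'f,\ h'f+(-1)^{|a'|}P(a')h).
\end{aligned}
\end{equation}
These are the usual formulas for a dg category of homotopy commutative
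squares. They preserve the two constraints because $\pi\iota=\id$ and
$\pi_YP(a)=\omega(a)\pi_X$. Define $p_1(a,f,h)=a$, and define
$p_2(X)=\omega X$ and $p_2(a,f,h)=f$. Then $up_2=\omega p_1$.

By Lemmas \ref{K} and \ref{bar}, the maps
\[
\alpha\colon\cA(X,Y)\to\cK(\omega X,P_Y),\quad a\mapsto P(a)\iota_X,
\qquad
\beta\colon\cK(\omega X,\omega Y)\to\cK(\omega X,P_Y),\quad f\mapsto\iota_Yf,
\]
are quasi-isomorphisms. The source and target of $\beta$ surject compatibly
onto $\Hom_k(\omega X,\omega Y)$, by $u$ and by $\pi_Yu$. So $\beta$
restricts to a quasi-isomorphism $\beta_0$ between the kernels. On morphism
complexes $p_1$ is surjective, and its kernel is a shift of the cone of
$\beta_0$. Thus $p_1$ is a quasi-equivalence.

The component $h$ is a homotopy between $\alpha p_1$ and $\beta p_2$. So
$p_2$ is also a quasi-isomorphism on morphism complexes. By
Lemma~\ref{bar}(4) it is a Morita equivalence.

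Finally, let $F\colon\cA\to\cB$ be a functor over $\cV$. Applying $F$ to all
letters gives comodule maps $c_Y\colon\Psi(F)_*P_Y\to P_{FY}$, compatible
with $\iota$, $\pi$ and the maps $P(a)$. The formula
$(a,f,h)\mapsto(Fa,\Psi(F)_*f,c_Y\Psi(F)_*h)$ makes $\cA'$ functorial and
$p_1,p_2$ natural. The last assertion follows from Lemma~\ref{Phi}(2).
\end{proof}

\section{Gluing}

\begin{prop}\label{glue}
Consider a pushout square in $\Cog$ in which $i$ is injective:
\[
\begin{CD}
C@>i>>C'\\ @VgVV@VVg'V\\ D@>j>>D'.
\end{CD}
\]
Its image under $\Phi$ is a pushout in $\Cat$.
\end{prop}

\begin{proof}
For a coalgebra map $f\colon C_1\to C_2$, let $f^!=-\,\square_{C_2}C_1$ be
the dg right adjoint of $f_*$. It commutes with forgetting differentials and
sends $V\otimes C_2$ to $V\otimes C_1$. So it preserves graded injectives.

A \emph{triple} $(X,Y,\theta)$ consists of a dg $C'$-comodule $X$, a dg
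$D$-comodule $Y$ and a closed isomorphism $\theta\colon i^!X\to g^!Y$ of
degree $0$. Triples form a dg category, whose morphisms are pairs of graded
comodule maps compatible with $\theta$. The dg functor
\[
G(Z)=(g'^!Z,\ j^!Z,\ \mathrm{can})
\]
from $\Comod(D')$ to triples has a left adjoint
$L(X,Y,\theta)=X\sqcup_{i^!X}Y$, the pushout of $D'$-comodules along the two
counits. Let $\mathcal T$ be the dg category of triples with $X$ and $Y$
graded injective.

\smallskip
\emph{Step 1: $G\colon\Inj(D')\to\mathcal T$ is a dg equivalence.}
We must show that the counit $LGZ\to Z$ is invertible for $Z\in\Inj(D')$, and
that for $T\in\mathcal T$ the comodule $LT$ is graded injective and the unit
$T\to GLT$ is invertible. These statements concern only the underlying graded
objects, so in this step we forget differentials. They pass to direct
summands. They hold for $Z=V\otimes D'$ and for
\[
T_V=G(V\otimes D')=(V\otimes C',\ V\otimes D,\ \id),
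\]
because $LT_V=V\otimes D'$. It therefore suffices to show that every graded
triple $T=(X,Y,\theta)$ with injective components is a summand of some $T_V$.

By the Eilenberg swindle there is a graded space $V$ with
$X\oplus(V\otimes C')\cong V\otimes C'$ and
$Y\oplus(V\otimes D)\cong V\otimes D$. Thus
$T\oplus T_V\cong(V\otimes C',V\otimes D,w)$ for an automorphism $w$ of
$V\otimes C$. Add the triple $(V\otimes C',V\otimes D,w^{-1})$. The gluing
map becomes
\[
\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix}=
\begin{pmatrix}1&w\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-w^{-1}&1\end{pmatrix}
\begin{pmatrix}1&w\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The map $i^!\colon\End_{C'}(V\otimes C')\to\End_C(V\otimes C)$ is the
restriction $\Hom_k(V\otimes C',V)\to\Hom_k(V\otimes C,V)$, so it is
surjective. Each of the four factors therefore lifts to an automorphism of
$(V\oplus V)\otimes C'$. Hence the enlarged triple is isomorphic to
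$T_{V\oplus V}$.

\smallskip
\emph{Step 2: $\mathcal T$ is the homotopy pullback of
$\Inj(C')\to\Inj(C)\leftarrow\Inj(D)$.}
Since $i$ is injective, $i^!X$ is a subcomodule of $X$. For $X_1$ graded
injective, the map $\Hom_{C'}(X,X_1)\to\Hom_C(i^!X,i^!X_1)$ is therefore
surjective. So the morphism complexes of $\mathcal T$ are homotopy pullbacks,
and the comparison functor is fully faithful.

An object of the homotopy pullback is given by $X\in\Inj(C')$, $Y\in\Inj(D)$
and a homotopy equivalence $w$ from $X_0=i^!X$ to $Y_0=g^!Y$. We show that it
is equivalent to a triple.

First note that a graded split exact sequence of dg comodules splits if its
quotient is contractible. Indeed, if $s$ is a graded section and $h$ is a
contraction of the quotient, then $d(sh)$ is a closed section. Dually, the
sequence splits if its subobject is contractible.

Put $K_2=\cone(\id_{X_0})$. The map
$(w,\mathrm{incl})\colon X_0\to Y_0\oplus K_2$ is a graded split injection
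and a homotopy equivalence. Its cokernel $K_1$ is thus contractible and
graded injective. We get a closed isomorphism
\[
X_0\oplus K_1\cong Y_0\oplus K_2
\]
whose component $X_0\to Y_0$ is $w$.

For $m=1,2$, the coaction $K_m\to K_m\otimes C$ is a graded split injection
with contractible source. So $K_m$ is a dg summand of the cofree comodule on
its underlying complex, which is acyclic. Let $V$ be the sum of countably
many copies of the complex $K_1\oplus K_2$. The swindle gives closed
isomorphisms $K_m\oplus(V\otimes C)\cong V\otimes C$. Hence there is a closed
isomorphism
\[
\theta\colon X_0\oplus(V\otimes C)\longrightarrow Y_0\oplus(V\otimes C)
\]
whose component $X_0\to Y_0$ is $w$. As $V$ is contractible, the triple
$\bigl(X\oplus(V\otimes C'),\,Y\oplus(V\otimes D),\,\theta\bigr)$ is
equivalent to $(X,Y,w)$ in the homotopy pullback.

\smallskip
\emph{Step 3: conclusion.}
For a dg coalgebra $E$, consider the functors
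\[
\Inj(E)\xrightarrow{\;y\;}D(\Phi_0E)\xleftarrow{\;q^*\;}D(\Phi E),
\qquad y(J)=\Hom_E(-,J).
\]
Both are natural in $E$, with respect to $f^!$ and restriction. For $q^*$
this is clear. For $y$ it is expressed by the adjunction isomorphisms
$\Hom(M,f^!J)\cong\Hom(f_*M,J)$, which are compatible with composition.

The functor $q^*$ is fully faithful by (Q6). By Lemma~\ref{K}, $y$ is the
equivalence of Lemma~\ref{Phi}(1) followed by $q^*$. So $y$ is fully
faithful, with the same essential image as $q^*$. The squares $\Inj(-)$ and
$D(\Phi(-))$ are therefore equivalent to the same square of full
subcategories of $D(\Phi_0(-))$.

By Steps 1 and 2, the square $D(\Phi(-))$ is a pullback. Let $\cZ$ be the
pushout of $\Phi D\leftarrow\Phi C\to\Phi C'$ in $\Cat$. By (Q5), restriction
$D(\Phi D')\to D(\cZ)$ is an equivalence. So $\cZ\to\Phi D'$ is a Morita
equivalence.
\end{proof}

\section{Proof of Theorem~\ref{A}(2)}

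Let $C\in\Cog$, and put $\cA=\Phi_0(C)$ with its forgetful functor $\omega$.
Taking matrix coefficients defines
\[
e\colon\Psi\Phi_0(C)\to C,\qquad e(\varphi[\,]v)=(\varphi\otimes1)\rho(v),
\]
with $e=0$ on longer words. This is a chain map because the morphisms of
$\cA$ are comodule maps. It is a coalgebra map because coactions are
coassociative and counital. It is natural in $C$, and $e_*(\omega X)=X$ for
$X\in\cA$.

\begin{lem}\label{counit}
The functors $\Phi(e)p_2$ and $qp_1$ from $\cA'$ to $\Phi(C)$ are equal in
the homotopy category of $\Cat$.
\end{lem}

\begin{proof}
Let $\cB$ have the same objects as $\Phi(C)$. Its morphisms of degree $n$ are
all triples $(a,f,h)$ of morphisms of $\Phi(C)$ of degrees $n,n,n-1$. Define
the differential and composition by \eqref{path}, with $P$ and $\iota$
replaced by identities. The first two projections $\cB\to\Phi(C)$ are
quasi-equivalences with the common section $a\mapsto(a,a,0)$. So they agree
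in the homotopy category.

The map $\pi_Y\colon e_*P_Y\to Y$ is a map of $C$-comodules. Indeed,
$(\pi_Y\otimes e)\rho$ vanishes on words of positive length, and it sends
$a[\,]v$ to $(a\otimes1)\rho(v)=\rho(av)$. Since $\pi\iota=\id$ and
$\pi_YP(a)=a\pi_X$, the formula
\[
(a,f,h)\longmapsto(qa,\ e_*f,\ \pi_Y\circ e_*h)
\]
defines a dg functor $\cA'\to\cB$. Its two projections are $qp_1$ and
$\Phi(e)p_2$.
\end{proof}

Define $Q(C)$, functorially in $C$, by the pushout
\[
\begin{CD}
\Psi\Phi_0(C)@>\Psi(q)>>\Psi\Phi(C)\\ @VeVV@VVV\\ C@>>>Q(C).
\end{CD}
\]
The map $\Psi(q)$ is injective, so by Proposition~\ref{glue} the functor
$\Phi$ takes this square to a pushout in $\Cat$. By Proposition~\ref{unit}
and Lemma~\ref{counit}, the span being pushed out is equivalent to
\[
\Phi(C)\xleftarrow{\;q\;}\Phi_0(C)\xrightarrow{\;q\;}\Phi(C).
\]
Since $q$ is an epimorphism, both maps into its pushout are equivalences.
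Hence
\[
C\longrightarrow Q(C)\longleftarrow\Psi\Phi(C)
\]
is a natural zigzag of coderived equivalences.

We have shown that $\Phi$ and $\Psi$ preserve weak equivalences, and that
both composites are linked to the identity by natural zigzags of weak
equivalences. So they induce inverse equivalences between the localisations
of $\Cog$ and $\dgCat_{/\cV}$. The latter is $\Cat_{/\Perf k}$ by (Q4).
\qed

\section{A K\"unneth theorem}

The external tensor product of comodules makes $\Phi_0\colon\Cog\to\dgCat$ a
lax monoidal functor. It is exact and preserves sums in each variable, so a
product with a coacyclic factor is coacyclic. Apply (Q6) in each variable,
using that $\Cat$ is closed. We find that
$\Phi_0C\otimes\Phi_0D\to\Phi(C\otimes D)$ factors uniquely through a
morphism
\[
\kappa_{C,D}\colon\Phi C\otimes\Phi D\longrightarrow\Phi(C\otimes D)
\]
in $\Cat$. By uniqueness, $\kappa$ is natural up to homotopy.

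Call $D$ \emph{Schurian} if $\End_D(T)=k$ for every simple dg comodule $T$.
Every $\Psi(\cA,\omega)$ is Schurian by Lemma~\ref{bar}(4).

\begin{prop}\label{kun}
The morphism $\kappa_{C,D}$ is an equivalence if $k$ is perfect, or if one of
$C$ and $D$ is Schurian.
\end{prop}

\begin{proof}
\emph{Full faithfulness.} By (Q2), morphisms in $H^*\Phi$ are fractions of
morphisms in $H^*\Phi_0$. So on cohomology $\kappa$ is the external product
of morphisms in coderived categories. If $M'\to J$ and $N'\to J'$ are graded
injective resolutions, then so is $M'\otimes N'\to J\otimes J'$. For
finite-dimensional $M$ and $N$, the map
\[
\Hom_C(M,J)\otimes\Hom_D(N,J')\to\Hom_{C\otimes D}(M\otimes N,J\otimes J')
\]
is an isomorphism, as one checks on cofree comodules. So $\kappa$ is fully
faithful.

\emph{Generation.} By (Q2), the simple dg comodules generate the coderived
category. We show that a simple dg $C\otimes D$-comodule $X$ is either
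contractible or a summand of an external product of finite-dimensional
comodules. (A related structure theory of curved semisimple algebras appears
in \cite{BL}.)

Pass to finite-dimensional subcoalgebras and dualise. Then $X$ is a simple dg
module over $A\otimes B$, for finite-dimensional dg algebras $A$ and $B$.
Choose a simple dg $A$-submodule $S\subset X$ and a simple dg $B$-submodule
$T\subset\Hom_A(S,X)$. Evaluation $S\otimes T\to X$ is nonzero, hence
surjective. Put $E=\End_A(S)$ and $E'=\End_B(T)$. By Schur's lemma a nonzero
homogeneous cycle of $E$ is invertible. It then has degree $0$, because $S$
is finite-dimensional. The same holds for $E'$.

Suppose first that $S$ is contractible, say $dh=1$ with $h\in E^{-1}$. Let
$Z\subset E^0$ be the cycles of $E$. The identity $x=d(hx)+h\,dx$ gives
$E=Z+hZ$. The elements $h^2$ and $[h,z]$, for $z\in Z$, are cycles of
negative degree and so vanish. Thus $h$ is graded central in $E$.

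As a dg $A$-module, $S\otimes T$ is a sum of shifts of $S$ and of
$\cone(\id_S)\cong S\oplus S[1]$. Its quotient $X$ is therefore a sum of
shifts of $S$. Hence evaluation $\Hom_A(S,X)\otimes_ES\to X$ is an
isomorphism. Since $h$ is central, $1\otimes h$ is a well-defined
$A\otimes B$-linear contraction of $X$. By symmetry, $X$ is also contractible
if $T$ is.

Now suppose that neither $S$ nor $T$ is contractible. A nonzero homogeneous
boundary in $E$ would be invertible, and then $1$ would be a boundary. So
$dE=0$, and $E$ is a division algebra in degree $0$.

We claim that $S$ is simple as a graded module. Let $U\subset S$ be a simple
graded submodule. Then $U+dU$ is a dg submodule, so it equals $S$. Thus $d$
induces an $A$-linear surjection $U\to S/U$ of degree $1$. If $U\ne S$ this
map is bijective, and its inverse gives a nonzero element $S\to S/U\to U$ of
$E^{-1}$. This is impossible, so $U=S$. The same applies to $T$.

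By the graded density theorem, the image of $A\otimes B$ in
$\End_k(S\otimes T)$ is $\End_{E\otimes E'}(S\otimes T)$. The algebra
$E\otimes E'$ is semisimple, because $k$ is perfect or one factor is $k$. So
$S\otimes T$ is a semisimple graded module, and there is a graded projection
onto the kernel of $S\otimes T\to X$. It lies in
$\End_{A\otimes B}(S\otimes T)=E\otimes E'$, whose differential is zero.
Hence $X$ is a dg summand of $S\otimes T$.
\end{proof}

\section{Proof of Theorem~\ref{B}}

We use Smith's theorem \cite[\S1]{Be}. Suppose that $I$ is a set of maps in a
locally presentable category, and that a class $W$ satisfies the following
conditions.
\begin{enumerate}
\item[(i)] $W$ is accessible and accessibly embedded in the arrow category,
is closed under retracts, and has the two-out-of-three property.
\item[(ii)] $W\cap\mathrm{cof}(I)$ is closed under pushouts and transfinite
composition.
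\item[(iii)] Every map with the right lifting property with respect to $I$
lies in $W$.
\end{enumerate}
Then $\mathrm{cof}(I)$ and $W$ define a combinatorial model structure.

Let $I$ be a set of representatives of the injections between
finite-dimensional dg coalgebras. If $C$ and $F$ are dg subcoalgebras of $D$
with $F$ finite-dimensional, then $C\to C+F$ is a pushout of $C\cap F\to F$.
So every injection is a transfinite composite of pushouts of maps in $I$.
Since colimits are computed in complexes, $\mathrm{cof}(I)$ is exactly the
class of injections.

By Lemma~\ref{Phi}, $W$ is the preimage under an accessible functor of the
weak equivalences of a combinatorial model category. This gives (i), by
\cite[\S A.2.6]{HTT}. In (ii), closure under pushouts follows from
Proposition~\ref{glue}. Closure under transfinite composition follows from
Lemma~\ref{Phi}(3) and (Q4).

For (iii) we use an interval coalgebra, as in \cite{BL}. Let $\mathbb I$ be
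the linearisation of the contractible groupoid on two objects, with the
constant functor $\omega=k$. Put $J=\Psi(\mathbb I,k)$. Applying $\Psi$ to
$k\sqcup k\to\mathbb I\to k$ gives an injection $k\oplus k\to J$ followed by
a coderived equivalence $J\to k$. Both $J$ and $k$ are Schurian. By
Proposition~\ref{kun}, the projection $p\colon C\otimes J\to C$ lies in $W$
for every $C$. Hence so do the two end inclusions
$i_0,i_1\colon C\to C\otimes J$.

Let $f\colon C\to D$ have the right lifting property with respect to $I$, and
hence with respect to all injections. Then $f$ has a section $s$. Lifting
$fp$ against $C\oplus C\to C\otimes J$ gives $H\colon C\otimes J\to C$ with
$Hi_0=\id$ and $Hi_1=sf$. So $H\in W$ and $sf\in W$. As $f$ is a retract of
$sf$, we get $f\in W$. The model structure therefore exists. All objects are
cofibrant, so it is left proper.

Let $k$ be perfect. By Proposition~\ref{kun}, tensoring with any dg coalgebra
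preserves $W$. The pushout-product of injections $i\colon C\to C'$ and
$j\colon D\to D'$ is injective. If $i\in W$, then $i\otimes D$, its pushout
along $C\otimes j$, and $i\otimes D'$ all lie in $W$. So the pushout-product
lies in $W$ by two-out-of-three. The unit is cofibrant. Hence the model
structure is monoidal.

Let $k$ be imperfect of characteristic $\ell$. Choose a purely inseparable
extension $L/k$ of degree $\ell$, and put $C=L^*$. Dg $C$-comodules are
complexes of $L$-vector spaces. Let $\cA\subset\Phi_0(C)$ be the full
subcategory on the comodule $L$. Then $q|_{\cA}$ is a Morita equivalence. By
Proposition~\ref{unit} and Lemma~\ref{counit}, the restriction
$w\colon\Psi(\cA,\omega)\to C$ of $e$ lies in $W$.

Suppose that the model structure were monoidal. Then $w\otimes C\in W$ by Ken
Brown's lemma. As $\Psi(\cA,\omega)$ is Schurian, it would follow that
$\kappa_{C,C}$ is an equivalence. But external products of
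finite-dimensional $C$-comodules are perfect complexes over
$L\otimes_kL\cong L[t]/(t^\ell)$, whereas the residue field of this ring is
not a perfect complex. So the residue field is a compact object of
$\Dco(C\otimes C)$ outside the thick subcategory generated by those external
products. This is a contradiction. \qed

\section{Proof of Theorem~\ref{C}}

We first make the maps $\kappa$ coherent. Let
$\cE\subset\mathrm{Fun}(\Delta^1,\Cat)$ be the full subcategory of
epimorphisms. Since $\Cat$ is closed, $\cE$ is stable under the pointwise
tensor product. The source functor $\cE\to\Cat$ is monoidal. By the
definition of an epimorphism, it is an inclusion of components on each
mapping space. The same is then true of the functor
$s\colon\cE^\otimes\to\Cat^\otimes$ between the $\infty$-categories of
operators, whose mapping spaces are disjoint unions of products of mapping
spaces. Therefore
\[
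\cE^\otimes\simeq\Cat^\otimes\times_{h\Cat^\otimes}h\cE^\otimes,
\]
where $h$ denotes the homotopy category and $hs$ is faithful. So a functor
lifts along $s$, uniquely, once its objects have been lifted in such a way
that every morphism lifts.

Apply this to $\Phi_0\colon\Cog^\otimes\to\Cat^\otimes$, lifting $\Phi_0(C)$
to the epimorphism $q\colon\Phi_0(C)\to\Phi(C)$. Every morphism lifts, by the
naturality of $q$ and the existence of $\kappa$. Projections lift to
projections, so the lift is lax monoidal. Composing with the target functor
gives a lax monoidal structure on $\Phi\colon\Cog\to\Cat$, with structure
maps $\kappa$, for which $q$ is a monoidal transformation.

The unit map $k\to\Phi(k)\simeq\Perf k$ is a Morita equivalence. As $k$ is
perfect, Proposition~\ref{kun} shows that $\Phi$ is a monoidal functor.

The slice of a monoidal $\infty$-category $\mathcal X$ over an algebra $R$ is
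monoidal, and $\Alg(\mathcal X_{/R})\simeq\Alg(\mathcal X)_{/R}$
\cite[\S2.2.2]{HA}. Since $k$ is terminal in $\Cog$, we obtain a monoidal
functor
\[
\Cog=\Cog_{/k}\longrightarrow\Cat_{/\Phi(k)}\simeq\Cat_{/\Perf k}.
\]
Its underlying functor is that of Theorem~\ref{A}, because
$u\colon\Phi(C)\to\cV$ factors through $\Phi(k)$. The class $W$ is stable
under tensor products, so this functor descends to a monoidal functor on
$\Cog[W^{-1}]$ \cite[Proposition 4.1.7.4]{HA}. It is an equivalence by
Theorem~\ref{A}(2).

Finally we use Lurie's rectification theorem
\cite[Proposition 4.1.8.3, Theorem 4.1.8.4]{HA}. For a combinatorial monoidal
model category $\mathbf M$ in which every object is cofibrant, it says that
strict monoids in $\mathbf M$, localised at the underlying weak equivalences,
are equivalent to $\Alg(\mathbf M[W^{-1}])$. By Theorem~\ref{B} it applies to
$\Cog$, whose monoids are the dg bialgebras. This gives the stated
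equivalence. For a dg bialgebra $H$, the functor $q\colon\Phi_0(H)\to\Phi(H)$
is monoidal. So the product on $\Phi(H)$ is the one induced by the tensor
product of comodules. \qed

\section{Consequences}\label{s:cor}

In this section $k$ is any field. The first corollary gives the exact
hypothesis for a Koszul--Morita dual to exist, and adds uniqueness.

\begin{cor}
Let $\cA$ be a dg algebra or small dg category, and let $M$ be any left dg
$\cA$-module. Consider the space of objects $C\in\Cog[W^{-1}]$ equipped with
an equivalence $\cA\simeq\Phi(C)$ in $\Cat$ and an identification of the
forgetful functor with $M$. This space is contractible if every $M(X)$ has
finite-dimensional total cohomology. Otherwise it is empty.
\end{cor}

\begin{proof}
The condition is clearly necessary. If it holds, then $(\cA,M)$ is an object
of $\Cat_{/\Perf k}$ by (Q5). The space in question is the fibre over this
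object of the equivalence in Theorem~\ref{A}(2).
\end{proof}

\begin{cor}\label{acyc}
The acyclic dg coalgebras span a full subcategory of $\Cog[W^{-1}]$ on which
$\Phi$ is an equivalence onto $\Cat$.
\end{cor}

\begin{proof}
If $C$ is acyclic, then the unit of $C^*$ is a boundary, so every comodule is
acyclic. Conversely, $C$ is the filtered union of its finite-dimensional
subcomodules. So $C$ is acyclic exactly when $\Phi(C)\to\Perf k$ is zero. By
(Q5), the component of the zero functor in $\Map(\cA,\Perf k)$ is
contractible. Hence the objects $(\cA,0)$ span a full subcategory of
$\Cat_{/\Perf k}$ that is equivalent to $\Cat$.
\end{proof}

This yields a Morita--Takeuchi theorem for coderived categories. Let
$U=\cone(\id_k)$ and $K=(\End U)^*$, an acyclic coalgebra of $2\times2$
matrices.

\begin{cor}
For dg coalgebras $C$ and $D$, the dg categories of compact objects in
$\Dco(C)$ and $\Dco(D)$ are quasi-equivalent if and only if $C\otimes K$ and
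$D\otimes K$ are linked by a zigzag of coderived equivalences.
\end{cor}

\begin{proof}
We have $K=\Psi(k,U)$. So $K$ is Schurian and $\Phi(K)\simeq k$ in $\Cat$.
Proposition~\ref{kun} gives $\Phi(C\otimes K)\simeq\Phi(C)$, and likewise for
$D$. Both $C\otimes K$ and $D\otimes K$ are acyclic. Apply
Corollary~\ref{acyc}.
\end{proof}

\begin{rem}\label{rem:MC}
Let $V=k\oplus U$. The counit $(\End V)^*\to k$ is a coderived equivalence,
since it sends the comodule $N\otimes V$ to a complex homotopy equivalent to
$N$. It is not a Maurer--Cartan equivalence in the sense of \cite{BL}.
Indeed, Maurer--Cartan elements of $\End V$ correspond to differentials on
the graded space $V$, and the zero differential gives a complex that is not
homotopy equivalent to $k$. So even over a perfect field, the model structure
of Theorem~\ref{B} differs from that of \cite{BL}.
\end{rem}

\end{document}
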